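\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\bC{{\mathbb C}}
\newcommand\bN{{\mathbb N}}
\newcommand\bT{{\mathbb T}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
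\newcommand\cU{{\mathcal U}}
\newcommand\FO{{\mathbb F\mathcal O}}
\newcommand\bh{{\mathbf h}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\spn}{span}

\title{\textbf{Free Quantum Cuntz--Krieger Algebras Realize Every $KK$-Class}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A finite quantum graph $\cG$ has a free quantum Cuntz--Krieger algebra $\FO(\cG)$, which maps onto the Cuntz--Pimsner algebra $\cO_{E_\cG}$ of its quantum edge correspondence. We determine how far apart these two algebras can be. Under a regularity condition on $\cG$, the quotient map is a $KK$-equivalence, and either it is an isomorphism or $\FO(\cG)$ is neither unital, exact nor simple. Without regularity, the $KK$-class of $\FO(\cG)$ is subject to no restriction at all. We construct a continuous path $\cG_\theta$ of connected undirected quantum graphs on a single finite quantum space, all with $\cO_{E_{\cG_\theta}}\cong\cO_2$, such that every separable C*-algebra embeds into some $\FO(\cG_\theta)$ by a $KK$-equivalence. We also show that no algorithm decides whether $\FO(\cG)$ is simple, is nuclear, or has trivial $K$-theory.
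\end{abstract}

\section*{Introduction}

Quantum graphs arose in operator theory \cite{Wea12} and in zero-error quantum communication \cite{DSW13}, and were recast in terms of adjacency matrices by Musto--Reutter--Verdon \cite{MRV18}. In this form a quantum graph is a triple $\cG=(B,\psi,A)$, where a finite-dimensional C*-algebra $B$ with a state $\psi$ replaces the vertex set and a Schur idempotent map $A\colon B\to B$ replaces the adjacency matrix.

Brannan--Eifler--Voigt--Weber \cite{BEVW22} attached to $\cG$ a C*-algebra $\FO(\cG)$, now called the \emph{free quantum Cuntz--Krieger algebra}, by imposing the relations of \cite{CK80} on matrix-valued partial isometries. They computed it up to $KK$-equivalence for three families: classical graphs, their matrix amplifications, and complete quantum graphs satisfying an integrality condition. In each case the answer is an ordinary Cuntz--Krieger algebra. Brannan--Hamidi--Ismert--Nelson--Wasilewski \cite{BHINW23} then found a tractable quotient
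\[
\pi_\cG\colon \FO(\cG)\to\cO_{E_\cG},
\]
the Cuntz--Pimsner algebra of the quantum edge correspondence, and pointed out how hard $\FO(\cG)$ itself is to compute. Later work has treated this quotient and an intermediate unital algebra \cite{HIN25,Ism26,Jun26}. The basic questions about $\FO(\cG)$ have remained open. What is lost in passing to the quotient? Is the $K$-theory given by a formula of Cuntz--Krieger type, as it is in all three families?

This paper answers both questions. For regular quantum graphs the pattern of \cite{BEVW22} persists. For general quantum graphs it fails as badly as it can, and this is our main result (Theorem~\ref{thm:main}):

\begin{quote}\emph{There is a continuous path $(\cG_\theta)_{\theta\in[0,1]}$ of connected, undirected, reflexive quantum graphs on one tracial finite quantum space, with $\cO_{E_{\cG_\theta}}\cong\cO_2$ for all $\theta$, such that every separable C*-algebra $D$ admits, for some $\theta$, an injective $*$-homomorphism $D\to\FO(\cG_\theta)$ which is a $KK$-equivalence.}
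\end{quote}

In particular, the $K$-groups of a free quantum Cuntz--Krieger algebra can be any two countable abelian groups, and the universal coefficient theorem can fail.

In Section~\ref{sec:model}, we give a model for $\FO(\cG)$ that is valid with no regularity assumption. Theorem~\ref{thm:model} identifies $\FO(\cG)$ with a full hereditary subalgebra of matrices over a unital algebra. This algebra is generated by the range of a completely positive map, constrained to send certain matrices to projections, together with partial isometries. The $K$-theory is then governed by the completely positive map alone.

In Section~\ref{sec:regular}, we assume that $A(1)$ is central and that $A$ commutes with the modular group. This covers the three families above and all regular tracial quantum graphs. The constraints then become linear, and a convex homotopy shows that $\pi_\cG$ is a $KK$-equivalence (Theorem~\ref{thm:regular}). This extends \cite[Theorem 2.6]{BEVW22}, whose proof adapts a rotation argument of Cuntz \cite{Cun82}. Theorem~\ref{thm:dichotomy} shows that a single linear-algebraic condition decides whether $\FO(\cG)$ is unital, is exact, or equals $\cO_{E_\cG}$.

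In Section~\ref{sec:universal}, we exploit a phenomenon with no classical counterpart. At a vertex of non-scalar degree the constraints are no longer linear, and they can encode any finite presentation of a C*-algebra (Theorem~\ref{thm:realization}). We apply this to one family of presentations with a real parameter. Two devices here are borrowed. Polynomial relations are linearized by moment matrices, as in \cite{NPA08}. The family of presentations is built in the spirit of Higman's embedding theorem \cite{Hig61}, with a program stored in the digits of a real constant as in analog computation \cite{SS94}.

Finally, Section~\ref{sec:examples} contains examples, including a quantum graph on $M_2$ for which $\pi_\cG$ is not a $KK$-equivalence. There we also deduce the undecidability results from a theorem of Slofstra \cite{Slo20}, following the route taken by Fritz for hypergraph C*-algebras \cite{Fri20}.

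\section{Preliminaries}

We abbreviate ``unital completely positive'' to ucp, and write $\Tr$ and $\tr$ for the usual and the normalized trace. Universal unital C*-algebras are allowed to be zero.

\subsection{Quantum graphs}

Let $B=\bigoplus_{a=1}^d M_{N_a}$ and let $\psi$ be a \emph{$\delta$-form} on $B$. This means that $\psi$ is a faithful state whose density matrix $\rho=\bigoplus_a\rho_a$, which we take to be diagonal, satisfies $\Tr(\rho_a^{-1})=\delta^2$ for all $a$. Thus
\[
\omega_a:=\delta^{-2}\Tr(\rho_a^{-1}\,\cdot\,)
\]
is a faithful state on $M_{N_a}$. Put $I=\{(a,i): 1\le a\le d,\ 1\le i\le N_a\}$. We regard $B$ as the block diagonal subalgebra of $M_I$, with minimal central projections $1_a$.

A \emph{quantum graph} is a triple $\cG=(B,\psi,A)$ with $m(A\otimes A)m^*=\delta^2A$, where $m$ is the multiplication of $B$. In the adapted matrix units $f^{(a)}_{ij}=\rho^{-1/2}e^{(a)}_{ij}\rho^{-1/2}$ we write $A(f_{ij}^{(a)})=\sum_{b,r,s}A_{ija}^{rsb}f_{rs}^{(b)}$. As in the main theorem of \cite{BHINW23}, \emph{we assume throughout that $A$ is completely positive and that $\cG$ has no quantum sources}, that is, $A(1_a)\neq0$ for all $a$.

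We use the following form of the standard dictionary between adjacency matrices and operator spaces \cite{MRV18,Daw24}.

\begin{lemma}\label{lem:kraus}
The completely positive quantum adjacency matrices on $(B,\psi)$ are exactly the maps given by
\begin{equation}\label{eq:kraus}
A_{ija}^{rsb}=\sum_{\mu\in\Lambda_{ab}}(V_\mu)_{ir}\overline{(V_\mu)_{js}},
\end{equation}
where $(V_\mu)_{\mu\in\Lambda_{ab}}$ is a basis of a subspace $\cS_{ab}\subset 1_aM_I1_b$ with $\omega_b(V_\mu^*V_\nu)=\delta_{\mu=\nu}$.
\end{lemma}

\begin{proof}
By Choi's theorem, $A$ is completely positive if and only if each matrix $[A_{ija}^{rsb}]_{(i,r),(j,s)}$ is positive, that is, has the form \eqref{eq:kraus} with linearly independent $V_\mu$. By \cite[Lemma 3.4]{BEVW22}, the adjacency condition reads $\sum_{k,s}(\rho_b^{-1})_{ss}A_{ika}^{rsb}A_{kja}^{snb}=\delta^2A_{ija}^{rnb}$. By linear independence this says that $\omega_b(V_\mu^*V_\nu)=\delta_{\mu=\nu}$.
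\end{proof}

The map $A$ and the spaces $\cS_{ab}$ determine each other. When $\psi$ is tracial, $\cG$ is \emph{undirected and reflexive} if $\cS=\bigoplus_{a,b}\cS_{ab}$ is an operator system, and is then \emph{connected} if $\cS$ generates $M_I$ as an algebra.

We view $\mu\in\Lambda_{ab}$ as an edge with origin $o(\mu)=a$ and terminus $\tau(\mu)=b$. This defines a finite multigraph $\Lambda$ with vertex matrix $M_\cG=[\dim\cS_{ab}]$. The set $\Lambda_a$ of edges with origin $a$ is nonempty for each $a$. The graph algebra $C^*(\Lambda)$ is generated by projections $p_a$ with sum $1$ and elements $u_\mu$ satisfying
\[
u_\mu^*u_\nu=\delta_{\mu=\nu}\,p_{\tau(\mu)},\qquad \sum_{\mu\in\Lambda_a}u_\mu u_\mu^*=p_a.
\]
It is nuclear, with $K_0=\coker(1-M_\cG^T)$ and $K_1=\ker(1-M_\cG^T)$ on $\bZ^d$ \cite{Rae05}.

\subsection{Free and local quantum Cuntz--Krieger algebras}

By \cite[Proposition 3.9]{BEVW22} and \eqref{eq:kraus}, $\FO(\cG)$ is the universal C*-algebra generated by the entries of $N_a\times N_a$ partial isometries $S^{(a)}$ such that
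\begin{equation}\label{eq:free}
S^{(a)*}S^{(a)}=\sum_{\mu\in\Lambda_a}V_\mu S^{(\tau(\mu))}S^{(\tau(\mu))*}V_\mu^*\qquad(1\le a\le d).
\end{equation}
The main theorem of \cite[Section 3]{BHINW23} states that $\cO_{E_\cG}$ is the universal unital C*-algebra generated by such a family subject to the \emph{local relations}
\begin{align}
\big(S^{(a)}S^{(a)*}\big)_{ij}\,S^{(b)}_{kl}&=\delta_{a=b}\,\delta_{j=k}\,\omega_a(e_{jj})\,S^{(a)}_{il},\label{eq:L1}\\
(S^{(a)}_{ij})^*S^{(b)}_{kl}&=\delta_{a=b}\,\delta_{i=k}\,\omega_a(e_{ii})\,\big(S^{(a)*}S^{(a)}\big)_{jl},\label{eq:L2}\\
\sum_{a,i}\omega_a(e_{ii})^{-1}\big(S^{(a)}S^{(a)*}\big)_{ii}&=1.\label{eq:L3}
\end{align}
This gives the canonical surjection $\pi_\cG\colon\FO(\cG)\to\cO_{E_\cG}$.

\subsection{Adjoining partial isometries}

Our reference for $KK$-theory is \cite{Bla98}. Recall that homotopy equivalences and inclusions of full hereditary subalgebras of separable C*-algebras are $KK$-equivalences.

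\begin{lemma}\label{lem:hnn}
Let $C$ be a separable unital C*-algebra and let $P_a,Q_a$ $(1\le a\le d)$ be nonzero projections in matrix algebras over $C$. Let $U$ be the universal unital C*-algebra generated by a unital image of $C$ and the entries of rectangular matrices $u_a$ with $u_au_a^*=P_a$ and $u_a^*u_a=Q_a$. Put $\alpha=([P_a]-[Q_a])_a\in KK(\bC^d,C)$. Then $C\to U$ is injective, and for every separable $X$ there is a cyclic exact sequence
\[
KK_*(X,\bC^d)\xrightarrow{\ \alpha\ }KK_*(X,C)\longrightarrow KK_*(X,U)\longrightarrow KK_{*-1}(X,\bC^d).
\]
In particular, if $\iota\colon Y\to C$ is a $*$-homomorphism such that $([\iota],\alpha)\in KK(Y\oplus\bC^d,C)$ is invertible, then the composite $Y\to C\to U$ is a $KK$-equivalence.
\end{lemma}

\begin{proof}
Place the $2d$ projections in disjoint diagonal blocks of some $M_k(C)$, leaving a nonzero complement. With the unit they generate $F=\bC^{2d+1}$. Embed $F$ as the diagonal of $F'=M_2^{\oplus d}\oplus\bC$, so that $P_a$ and $Q_a$ lie in the $a$th summand. Comparing universal properties shows that $M_k(U)$ is the full amalgamated free product $M_k(C)*_FF'$ (compare \cite{Ued08}).

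Both factors admit conditional expectations onto $F$. Hence they embed in the free product, and by \cite{Tho03,FG20} there is a cyclic exact sequence
\[
KK_*(X,F)\to KK_*(X,M_k(C))\oplus KK_*(X,F')\to KK_*(X,M_k(U))\to KK_{*-1}(X,F)
\]
whose first two maps are induced by the inclusions. The map $KK_*(X,F)\to KK_*(X,F')$ is split surjective, and the classes $[P_a]-[Q_a]$ identify its kernel with $KK_*(X,\bC^d)$. Cancelling the split part gives the stated sequence.

Under the last hypothesis, $\alpha$ induces an injection whose image is a complement of $KK_*(X,Y)$. So $KK_*(X,Y)\to KK_*(X,U)$ is bijective for all $X$, and the Yoneda lemma applies.
\end{proof}

\section{A unital model for $\FO(\cG)$}\label{sec:model}

Let $\phi\colon M_I\to D$ be a ucp map such that each $p_a:=\phi(1_a)$ is a projection. The $1_a$ then lie in the multiplicative domain, so $\phi(1_ay1_b)=p_a\phi(y)p_b$. Put
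\[
G_a:=[\phi(V_\mu^*V_\nu)]_{\mu,\nu\in\Lambda_a}.
\]

\begin{definition}\label{def:model}
We call $\phi$ \emph{admissible} if all the $p_a$ and all the $G_a$ are projections. Let $\cC(\cG)$ be the universal unital C*-algebra generated by the range of an admissible map. Let $\cU(\cG)$ be obtained from $\cC(\cG)$, as in Lemma~\ref{lem:hnn}, by adjoining rows $u_a=[u_\mu]_{\mu\in\Lambda_a}$ with
\[
u_au_a^*=p_a,\qquad u_a^*u_a=G_a.
\]
\end{definition}

Any projections $p_a$ with sum $1$ define a \emph{standard} admissible map
\[
\phi^0(y)=\sum_b\omega_b(1_by1_b)\,p_b,\qquad\text{with}\quad G_a^0=\diag(p_{\tau(\mu)})_{\mu\in\Lambda_a}.
\]
In particular, $p_a$ and $G_a$ are nonzero in $\cC(\cG)$. For any admissible $\phi$ we have $G_a=G_a^0G_aG_a^0$, and hence $G_a\le G_a^0$. This has two consequences:
\begin{gather}
\phi(V^*V)\le\omega_b(V^*V)\,p_b\qquad\text{for all }V\in\cS_{ab},\label{eq:upper}\\
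\phi(V_\mu^*V_\mu)=p_{\tau(\mu)}\quad\Longrightarrow\quad\phi(V_\mu^*V_\nu)=0\text{ for all }\nu\neq\mu.\label{eq:orth}
\end{gather}
For \eqref{eq:orth}, note that a positive matrix with a zero diagonal entry vanishes on that row, and that $V_\mu^*V_\nu=0$ when $o(\mu)\ne o(\nu)$.

Now let $\phi$ be the universal admissible map into $\cU=\cU(\cG)$, and let $\gamma=[\phi(e_{xy})]_{x,y\in I}\in M_I(\cU)$ be its Choi matrix. Let $w_x\in\cU^I$ be the $x$th column of $\gamma^{1/2}$, so that $w_x^*w_y=\gamma_{xy}$ and $\sum_xw_x^*w_x=1$. The hereditary subalgebra
\[
\cH(\cG):=\overline{\gamma M_I(\cU)\gamma}=\overline{\spn}\{w_xcw_y^*: x,y\in I,\ c\in\cU\}
\]
is full in $M_I(\cU)$, because $\sum_x\gamma_{xx}=1$. Let $W_a$ be the column with entries $w_{(a,1)},\dots,w_{(a,N_a)}$, and let $R_a$ be the block row $[V_\mu W_{\tau(\mu)}]_{\mu\in\Lambda_a}$.

\begin{theorem}\label{thm:model}
The assignment $S^{(a)}\mapsto s^{(a)}:=W_au_aR_a^*$ defines an isomorphism $\FO(\cG)\cong\cH(\cG)$.
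\end{theorem}

\begin{proof}
We have $W_a^*W_a=p_a$ and $R_a^*R_a=G_a$, so $W_a$ and $R_a$ are partial isometries. Therefore
\[
s^{(a)}s^{(a)*}=W_aW_a^*,\qquad s^{(a)*}s^{(a)}=R_aR_a^*=\sum_{\mu\in\Lambda_a}V_\mu W_{\tau(\mu)}W_{\tau(\mu)}^*V_\mu^*.
\]
Thus the $s^{(a)}$ are partial isometries satisfying \eqref{eq:free}, and we obtain a $*$-homomorphism $\FO(\cG)\to\cH(\cG)$. Denote its image by $F$.

\emph{Surjectivity.} Let $\mathcal D$ be the set of $c\in\cU$ with $w_xcw_y^*\in F$ for all $x,y$. It is a C*-subalgebra, because $w_xcc'w_y^*=\sum_z(w_xcw_z^*)(w_zc'w_y^*)$. It contains $p_a$, since $w_xp_aw_y^*$ is either zero or an entry of $s^{(a)}s^{(a)*}$. Hence $1\in\mathcal D$, that is, $w_xw_y^*\in F$. It follows that $\mathcal D$ contains $w_z^*w_{z'}=\gamma_{zz'}$, and also $w_z^*Fw_{z'}$. As $u_a=W_a^*s^{(a)}R_a$, it contains every $u_\mu$. So $\mathcal D=\cU$ and $F=\cH(\cG)$.

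\emph{Injectivity.} Represent $\FO(\cG)$ faithfully on a Hilbert space $K$, and let $L=\bigoplus_a\operatorname{ran}S^{(a)}$. Let $W_a'\colon L\to K^{N_a}$ be the projection onto the $a$th summand followed by the inclusion, with components $w'_{(a,i)}\colon L\to K$. Then $\phi'(e_{xy})=w_x'^*w_y'$ defines a ucp map for which $\phi'(1_a)$ is the projection onto the $a$th summand. Define $R_a'$ from the $W'_b$ as above. By \eqref{eq:free}, $R_a'R_a'^*=S^{(a)*}S^{(a)}$ is a projection. Hence so is $G_a'=R_a'^*R_a'$, and $\phi'$ is admissible. The rows $u_a'=W_a'^*S^{(a)}R_a'$ satisfy the relations of Definition~\ref{def:model}, so we obtain a representation $\chi$ of $\cU$ on $L$.

The row $w'=[w_x']_x\colon L^I\to K$ satisfies $w'^*w'=\chi(\gamma)$, and so has a polar decomposition $w'=v\chi(\gamma)^{1/2}$. The map $h\mapsto v\chi(h)v^*$ is a $*$-homomorphism on $\cH(\cG)$ sending $w_xcw_y^*$ to $w_x'\chi(c)w_y'^*$. It sends $s^{(a)}$ to $W_a'W_a'^*S^{(a)}R_a'R_a'^*=S^{(a)}$, and is therefore a left inverse.
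\end{proof}

From now on we identify $\FO(\cG)$ with $\cH(\cG)$. Lemma~\ref{lem:hnn} with $X=\bC$ gives the following.

\begin{corollary}
With $\alpha=([p_a]-[G_a])_a$, there is an exact sequence
\[
0\to K_1(\cC(\cG))\to K_1(\FO(\cG))\to\bZ^d\xrightarrow{\ \alpha\ }K_0(\cC(\cG))\to K_0(\FO(\cG))\to0.
\]
\end{corollary}

We next locate $\pi_\cG$ in the model. Imposing $\phi=\phi^0$ turns the relations of $\cU(\cG)$ into those of $C^*(\Lambda)$. So there is a surjection $r\colon\cU(\cG)\to C^*(\Lambda)$ whose kernel is generated by the entries of $\gamma-\gamma^0$, where $\gamma^0=\diag(\omega_a(e_{ii})p_a)_{(a,i)\in I}$. It maps $\cH(\cG)$ onto $PM_I(C^*(\Lambda))P$, where $P=\diag(p_a)_{(a,i)\in I}$. Morita equivalences between Cuntz--Pimsner algebras of this kind and graph algebras are known (see \cite{MM06,HIN25}). What we need is compatibility with $\pi_\cG$.

\begin{proposition}\label{prop:quotient}
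There is an isomorphism $PM_I(C^*(\Lambda))P\cong\cO_{E_\cG}$ which carries $r|_{\cH(\cG)}$ to $\pi_\cG$.
\end{proposition}

\begin{proof}
Let $y_{(b,l)}$ be the entries of the column $Y_b=R_bu_b^*$. Then $Y_b^*Y_b=p_b$ and $s^{(b)}_{kl}=w_{(b,k)}y_{(b,l)}^*$. The difference of the two sides of \eqref{eq:L1} is
\begin{equation}\label{eq:diff}
w_{(a,i)}\,(\gamma-\gamma^0)_{(a,j),(b,k)}\,y_{(b,l)}^*.
\end{equation}
Multiplying on the left by $w_{(a,i)}^*$ and on the right by $y_{(b,l)}$, and summing over $i$ and $l$, recovers $(\gamma-\gamma^0)_{(a,j),(b,k)}$. Hence the elements \eqref{eq:diff} generate the ideal
\[
\ker(r|_{\cH(\cG)})=\overline{\spn}\{w_xcw_{x'}^*:c\in\ker r\}
\]
of $\cH(\cG)$, and $\pi_\cG$ factors through $r|_{\cH(\cG)}$.

Conversely, after applying $r$, relation \eqref{eq:L1} holds by \eqref{eq:diff}. Relation \eqref{eq:L2} holds because $(s^{(a)}_{ij})^*s^{(b)}_{kl}=y_{(a,j)}\gamma_{(a,i),(b,k)}y_{(b,l)}^*$ and $Y_aY_a^*=s^{(a)*}s^{(a)}$. The left side of \eqref{eq:L3} becomes $P$. The universal property of $\cO_{E_\cG}$ now provides the inverse map.
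\end{proof}

\section{Regular quantum graphs}\label{sec:regular}

\begin{definition}
We call $\cG$ \emph{centrally regular} if $A(1)$ is central in $B$ and $A$ commutes with the modular group $x\mapsto\rho^{it}x\rho^{-it}$.
\end{definition}

The second condition is automatic when $\psi$ is tracial. Every classical graph is centrally regular, as is every tracial quantum graph with $A(1)\in\bC1$.

\begin{lemma}\label{lem:regular}
If $\cG$ is centrally regular, then $G_a=G_a^0$ for every admissible map and every $a$.
\end{lemma}

\begin{proof}
The conclusion does not depend on the choice of orthonormal bases. Since $A$ commutes with the modular group, $A_{ija}^{rsb}=0$ unless $(\rho_a)_{ii}/(\rho_b)_{rr}=(\rho_a)_{jj}/(\rho_b)_{ss}$. So in \eqref{eq:kraus} we may choose the $V_\mu$ with $\rho V_\mu=\lambda_\mu V_\mu\rho$ for scalars $\lambda_\mu>0$. From $1=\sum_{a,i}(\rho_a)_{ii}f_{ii}^{(a)}$ we get
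\[
A(1)1_b=\sum_{r,s}\Big(\sum_{\tau(\mu)=b}V_\mu^*\rho V_\mu\Big)_{sr}f_{rs}^{(b)}.
\]
Thus $A(1)1_b=c_b1_b$ means that $\sum_{\tau(\mu)=b}\lambda_\mu V_\mu^*V_\mu=c_b1_b$. Applying $\omega_b$ shows that $c_b=\sum_{\tau(\mu)=b}\lambda_\mu$. Applying $\phi$ then gives
\[
\sum_{\tau(\mu)=b}\lambda_\mu\big(p_b-\phi(V_\mu^*V_\mu)\big)=0.
\]
Every term is positive by \eqref{eq:upper}, so every term vanishes. Now use \eqref{eq:orth}.
\end{proof}

\begin{theorem}\label{thm:regular}
If $\cG$ is centrally regular, then $\pi_\cG\colon\FO(\cG)\to\cO_{E_\cG}$ is a $KK$-equivalence. In particular,
\[
K_0(\FO(\cG))\cong\coker(1-M_\cG^T),\qquad K_1(\FO(\cG))\cong\ker(1-M_\cG^T).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:regular}, the elements $p_a,u_\mu\in\cU(\cG)$ satisfy the relations of $C^*(\Lambda)$. This gives $j\colon C^*(\Lambda)\to\cU(\cG)$ with $rj=\id$. The ucp maps $t\phi+(1-t)\phi^0$, for $0\le t\le1$, all have the same $p_a$ and $G_a$. Together with the $u_\mu$ they define a homotopy from $jr$ to the identity. So $r$ is a homotopy equivalence. By Theorem~\ref{thm:model} and Proposition~\ref{prop:quotient}, $\pi_\cG$ is the restriction of $M_I(r)$ to a map between full hereditary subalgebras.
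\end{proof}

Whether $\pi_\cG$ is injective depends on the operator system
\[
\cN(\cG):=\spn\big(\{1_a\}_a\cup\{V_\mu^*V_\nu\}_{\mu,\nu\in\Lambda}\big)\subset M_I.
\]

\begin{theorem}\label{thm:dichotomy}
\begin{enumerate}[label=(\arabic*)]
\item If $\cG$ is centrally regular and $\cN(\cG)=M_I$, then $\pi_\cG$ is an isomorphism.
\item For any $\cG$ with $\cN(\cG)\ne M_I$, the algebra $\FO(\cG)$ is neither unital, exact nor simple.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(1):} By Lemma~\ref{lem:regular}, $\phi=\phi^0$ on $\cN(\cG)$. Hence $r$ is injective.

\textbf{(2):} There are vertices $b,c$ and a functional $\ell\neq0$ on $M_I$ which vanishes on $\cN(\cG)$ and satisfies $\ell=\ell(1_b\cdot1_c)$. If $b=c$ we take $\ell$ hermitian. Let $\Lambda^\infty$ be the set of infinite paths. Represent $C^*(\Lambda)$ on $\ell^2(\Lambda^\infty\times\bZ)$ by $u_\mu\delta_{(\zeta,n)}=\delta_{(\mu\zeta,n+1)}$ if $\zeta$ starts at $\tau(\mu)$, and $0$ otherwise.

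Since every vertex emits an edge, there are a path $\alpha$ from $b$ and a cycle $\beta$ at its end. The partial isometry $s=u_\alpha u_\beta u_\alpha^*$ shifts the orthonormal vectors $\xi_j=\delta_{(\alpha\beta\beta\cdots,\,j|\beta|)}$, which lie in the range of $p_b$. Choose orthonormal vectors $\eta_1,\dots,\eta_4$ in the range of $p_c$, with $\eta_j=\xi_j$ if $b=c$. Represent $C^*(F_2)$ faithfully on a Hilbert space $L$, and choose positive invertible generators $x_1,\dots,x_4$ of it with pairwise disjoint spectra. On $\ell^2(\Lambda^\infty\times\bZ)\otimes L$ put
\[
x=\sum_{j=1}^4|\xi_j\rangle\langle\eta_j|\otimes x_j,\qquad
\phi_t(y)=\phi^0(y)+t\big(\ell(y)x+\overline{\ell(y^*)}x^*\big).
\]
The Choi matrix $\gamma_t$ of $\phi_t$ is self-adjoint and lies in the corner cut down by $P$, in which $\gamma^0$ is invertible. Also, $\phi_t$ is unital and $\|\phi_t\|\to\infty$ as $t\to\infty$. So the set of $t\ge0$ with $\gamma_t\geq0$ is an interval $[0,t_0]$ with $0<t_0<\infty$. For such $t$ the map $\phi_t$ agrees with $\phi^0$ on $\cN(\cG)$. Together with the $u_\mu\otimes1$ it therefore defines a representation of $\cU(\cG)$.

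The least spectral value of $\gamma_t$ in the corner is positive for $t<t_0$, and tends to $0$ as $t\to t_0$. So $0$ is an accumulation point of the spectrum of $\gamma$, and $\cH(\cG)$ is not unital. It is not simple, since it has the nonzero unital quotient $\cO_{E_\cG}$.

For $t>0$ the image of $\cU(\cG)$ contains $x$, and hence $(xx^*)^{1/2}=\sum_j|\xi_j\rangle\langle\xi_j|\otimes x_j$. Functional calculus separates the summands, and conjugating by powers of $s^*$ gives $|\xi_0\rangle\langle\xi_0|\otimes x_j$. So the image contains a copy of $C^*(F_2)$, which is not exact. Exactness passes to subalgebras and quotients and is a Morita invariant \cite{BO08}. Thus $\FO(\cG)$ is not exact.
\end{proof}

\section{Universality}\label{sec:universal}

\subsection{Presentations by completely positive maps}

Let $\cR$ be a finite set of noncommutative polynomials with complex coefficients. We write $C^*(\cR)$ for the universal unital C*-algebra generated by finitely many positive contractions $x_i$ subject to $q(x)\ge0$ for $q\in\cR$, and call such algebras \emph{finitely presented}. An equation is a pair of inequalities. Arbitrary contractions can be used as generators, by passing to real and imaginary parts.

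\begin{definition}
Let $\bh=(h_1,\dots,h_k)$ be positive matrices in $M_n$. We write $\cP(n,\bh)$ for the universal unital C*-algebra generated by the range of a ucp map $\varphi$ on $M_n$ such that every $\varphi(h_j)$ is a projection. We call $(n,\bh)$ \emph{pointed} if $\varphi(e_{11})=\lambda1$ for some $\lambda>0$.
\end{definition}

Linear conditions are a special case of these relations. Indeed, if $y=y^*$ and $\|y\|<1$, then $\varphi(1+y)$ is invertible, so it is a projection exactly when $\varphi(y)=0$.

\begin{lemma}\label{lem:linearize}
For every $\cR$ there is a pointed $(n,\bh)$ with $\cP(n,\bh)\cong M_2(C^*(\cR))$. If the coefficients of $\cR$ depend continuously on $\theta\in[0,1]$, then $n$ and $k$ can be taken constant and the $h_j$ continuous in $\theta$.
\end{lemma}

\begin{proof}
We first present $M_2(C^*(\cR))$ by symmetries, that is, self-adjoint unitaries. Two anticommuting symmetries generate a unital copy of $M_2$. The entries $g_{kl}=\sum_je_{jk}ge_{lj}$ of an element $g$ with respect to this copy are polynomials in $g$ and the two symmetries. For each generator $x_i$ take a further symmetry $2g_i-1$, and impose
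\[
(g_i)_{12}\ge0,\qquad (g_i)_{11}+(g_i)_{22}=1,\qquad q\big(((g_i)_{11})_i\big)\ge0\quad(q\in\cR).
\]
The first two relations say exactly that $x_i=(g_i)_{11}$ is a positive contraction and
\[
g_i=\begin{pmatrix}x_i&\sqrt{x_i-x_i^2}\\ \sqrt{x_i-x_i^2}&1-x_i\end{pmatrix}.
\]
So $M_2(C^*(\cR))$ is universal for finitely many symmetries $s_i$ subject to relations $q_1(s),\dots,q_J(s)\ge0$. Write $q_j=\sum_{w\in\mathcal W}q_j(w)w$, where $\mathcal W$ is the set of words in the $s_i$ of length at most some $\ell\geq1$. Rescale so that $\sum_w|q_j(w)|\le1$.

Index $M_n$ by $\mathcal W\sqcup\{j^+,j^-:1\le j\le J\}$, with the empty word $\emptyset$ first. For a ucp map $\varphi$ put $T_{xy}=(|\mathcal W|+J)\varphi(e_{xy})$, and impose the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $T_{ww}=1$ for $w\in\mathcal W$, and $T_{w,ws_i}=T_{ws_i,w}=T_{\emptyset,s_i}$ for $|w|<\ell$;
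\item $T_{j^+j^+}=\sum_wq_j(w)T_{\emptyset,w}$ and $T_{j^-j^-}=1-T_{j^+j^+}$;
\item the off-diagonal entries in the rows and columns $j^\pm$ vanish;
\item $\frac14(T_{\emptyset\emptyset}+T_{\emptyset s_i}+T_{s_i\emptyset}+T_{s_is_i})$ is a projection.
\end{enumerate}
Conditions (a)--(c) are linear, and (d) concerns the image of a positive matrix. So they define a pointed pair $(n,\bh)$.

By (a) and (d), $\tilde s_i:=T_{\emptyset,s_i}$ is a symmetry. Factor the positive matrix $T$ as $T_{xx'}=y_x^*y_{x'}$. Then (a) gives $(y_{ws_i}-y_w\tilde s_i)^*(y_{ws_i}-y_w\tilde s_i)=0$. By induction, $T_{vw}=v(\tilde s)^*w(\tilde s)$ for all $v,w\in\mathcal W$. By (b), $q_j(\tilde s)=T_{j^+j^+}\ge0$. Thus all entries of $T$ are prescribed polynomials in symmetries satisfying the relations.

Conversely, such symmetries satisfy $0\le q_j(s)\le1$. The same formulas then define a positive matrix $T$ with $\sum_xT_{xx}=|\mathcal W|+J$ that satisfies (a)--(d). This proves the isomorphism. All rescalings can be chosen uniformly in $\theta$.
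\end{proof}

A matrix $h$ has the form $V_\mu^*V_\mu$ in a tracial quantum graph only if $\tr(h)=1$. The next lemma arranges this normalization at the cost of one extra summand $\bC$.

Given $(n,\bh)$, fix $N>\max(n,\Tr h_1,\dots,\Tr h_k)$. View $M_n$ as the upper left corner of $M_N$, with unit $1_n$, and put $f=1-1_n$. Let $\tilde\bh=(\tilde h_1,\dots,\tilde h_K)$ be the list consisting of:
\begin{itemize}
\item the matrix $f/\tr(f)$;
\item the matrices $h_j+c_jf$, where $c_j=(N-\Tr h_j)/(N-n)>0$;
\item the matrices $1+y$, where $y$ runs through a basis of $\{y:1_ny1_n=0,\ \tr(y)=0\}$ made of self-adjoint matrices of norm less than $1$.
\end{itemize}
Each $\tilde h_j$ has $\tr(\tilde h_j)=1$ and dominates a positive multiple of $f$. Write $\cP=\cP(n,\bh)$ and $\tilde\cP=\cP(N,\tilde\bh)$, with universal maps $\varphi$ and $\tilde\varphi$. Let $z$ be the projection $\tilde\varphi(f)/\tr(f)$.

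\begin{lemma}\label{lem:padding}
There are unital $*$-homomorphisms $\beta\colon\tilde\cP\to\bC\oplus\cP$ and $\iota\colon\bC\oplus\cP\to\tilde\cP$ with
\[
\beta(\tilde\varphi(y))=\big(\tr(y),\varphi(1_ny1_n)\big),\qquad \iota(1,0)=z,\qquad\iota(0,\varphi(y))=(1-z)\tilde\varphi(y)(1-z).
\]
Moreover, $\beta\iota=\id$ and $\iota\beta$ is homotopic to $\id$. If $\cP=0$ and $1_n,h_1,\dots,h_k$ span $M_n$, then $\tilde\cP=\bC$.
\end{lemma}

\begin{proof}
The map $\beta$ exists because $\tr(\tilde h_j)=1$ and $1_n\tilde h_j1_n\in\{0,1_n,h_1,\dots,h_k\}$. The projection $\tilde\varphi(\tilde h_j)$ dominates a positive multiple of $z$, and so it dominates $z$.

The completely positive map $\varphi_1=(1-z)\tilde\varphi(\cdot)(1-z)$ vanishes on $f$. Hence $\varphi_1(y)=\varphi_1(1_ny1_n)$ for all $y\in M_N$. In particular $\varphi_1(1_n)=1-z$, and
\[
\varphi_1(1_n\tilde h_j1_n)=\tilde\varphi(\tilde h_j)-z
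\]
is a projection. So $\iota$ exists. Since $\beta(z)=(1,0)$, we have $\beta\iota=\id$. The ucp map $\iota\beta\tilde\varphi=\tr(\cdot)z+\varphi_1$ agrees with $\tilde\varphi$ on every $\tilde h_j$. Convex combinations of these two maps therefore give the homotopy.

If $\cP=0$, then $z=1$, and so $\tilde\varphi(\tilde h_j)=1=\tr(\tilde h_j)$ for all $j$. Under the spanning hypothesis, $1$ and the $\tilde h_j$ span $M_N$, so $\tilde\varphi=\tr(\cdot)1$.
\end{proof}

\subsection{The quantum graph of a presentation}

Keep $N$ and $\tilde\bh$ as above. Let $B$ be the direct sum of $d=K+4$ copies of $M_N$, indexed by $\{0,0',\infty,\infty',1,\dots,K\}$. Let $\psi$ be the tracial $\delta$-form, so that $\omega_a=\tr$ for all $a$. Fix operator systems $\cS',\cS''\subset M_N$ of dimensions $2$ and $N^2-2$. Identifying each $1_aM_I1_b$ with $M_N$, we define a quantum graph $\cG(\bh)$ by $\cS_{ab}=\cS_{ba}$ and
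\begin{align*}
&\cS_{00}=\cS_{00'}=\cS_{0'0'}=\cS_{0\infty}=\cS_{0\infty'}=\bC1,\\
&\cS_{0j}=\bC\tilde h_j^{1/2},\qquad \cS_{jj}=\cS'&&(1\le j\le K),\\
&\cS_{\infty b}=\cS_{\infty'b}=M_N&&(b\in\{0',1,\dots,K\}),\\
&\cS_{\infty\infty}=M_N,\qquad \cS_{\infty\infty'}=\cS_{\infty'\infty'}=\cS''.
\end{align*}
All other $\cS_{ab}$ are zero. This quantum graph is undirected and reflexive. It is connected, since $\cS_{\infty\infty}=M_N$ and $1\in\cS_{\infty b}$ for all $b$. The presentation is carried by the edges between $0$ and the vertices $j$. The remaining edges serve to force admissible maps to be standard away from $0$, and to make $1-M_{\cG(\bh)}$ invertible.

\begin{proposition}\label{prop:graph}
Let $\cG=\cG(\bh)$.
\begin{enumerate}[label=(\arabic*)]
\item $\cC(\cG)\cong\tilde\cP\oplus\bC^{d-1}$, with $\phi(y)=\tilde\varphi(1_0y1_0)+\sum_{b\ne0}\tr(1_by1_b)p_b$.
\item $\det(1-M_\cG)=\pm1$, and $\cO_{E_\cG}\cong\cO_2$.
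\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(1):} Let $\phi$ be admissible. For each $b\ne0$ there is an $a$ with $\cS_{ab}=M_N$. By \eqref{eq:upper}, $\phi(y)\le\tr(y)p_b$ for all positive $y\in1_bM_I1_b$. Applying this also to $\|y\|1_b-y$ gives equality. So $\phi=\tr(\cdot)p_b$ on the block $b$, and $\phi(V_\mu^*V_\mu)=p_{\tau(\mu)}$ whenever $\tau(\mu)\ne0$. Each vertex emits exactly one edge to $0$. Hence \eqref{eq:orth} shows that every $G_a$ is diagonal.

For any two distinct vertices $b,c$ there is an $a$ such that one of $\cS_{ab},\cS_{ac}$ equals $M_N$ and the other contains $1$. Indeed, $a=0'$ works if $\{b,c\}=\{0,\infty'\}$, and $a=\infty$ works otherwise. As $G_a$ is diagonal, $\phi$ vanishes on $\spn\cS_{ab}^*\cS_{ac}=1_bM_I1_c$. So $\phi$ has the stated form, for some ucp map $\tilde\varphi$ into the corner cut down by $p_0$.

Conversely, for any map of this form the $G_a$ are diagonal. Their diagonal entries are the $p_{\tau(\mu)}$, except that the edge from $j$ to $0$ contributes $\tilde\varphi(\tilde h_j)$. So such a map is admissible exactly when all $\tilde\varphi(\tilde h_j)$ are projections.

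\textbf{(2):} Suppose that $(1-M_\cG)\xi=0$ over $\bZ/p$, for a prime $p$. Subtracting row $\infty$ from row $\infty'$ gives $\xi_\infty+\xi_{\infty'}=0$, so these two coordinates cancel in all other rows. Row $0'$ now gives $\xi_0=0$. Row $j$ gives $\xi_j=0$, and then row $0$ gives $\xi_{0'}=0$. Finally, row $\infty$ reads
\[
0=(1-N^2)\xi_\infty-(N^2-2)\xi_{\infty'}=-\xi_\infty.
\]
So the determinant is nonzero modulo every prime.

The graph $\Lambda$ is strongly connected and is not a cycle. Hence $C^*(\Lambda)$ is a unital Kirchberg algebra in the UCT class, and its $K$-theory vanishes. The same holds for $\cO_{E_\cG}$ by Proposition~\ref{prop:quotient}. By the Kirchberg--Phillips theorem \cite{Ror02}, $\cO_{E_\cG}\cong\cO_2$.
\end{proof}

\begin{theorem}\label{thm:realization}
If $(n,\bh)$ is pointed, then there is an injective $*$-homomorphism $\cP(n,\bh)\to\FO(\cG(\bh))$ which is a $KK$-equivalence. If $\cP(n,\bh)=0$ and $1_n,h_1,\dots,h_k$ span $M_n$, then $\pi_{\cG(\bh)}$ is an isomorphism.
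\end{theorem}

\begin{proof}
Put $\cG=\cG(\bh)$. By Lemma~\ref{lem:padding} and Proposition~\ref{prop:graph}, $\cC(\cG)$ is homotopy equivalent to $\cP\oplus\bC^d$. The summand $\cP$ enters through the injective map $\iota(0,\cdot)$, which we denote by $\iota_0$. The map to $\bC^d$ is given by $\phi\mapsto\phi^0$, so it vanishes on $\iota_0(\cP)$ and carries $\alpha=([p_a]-[G_a])_a$ to $1-M_\cG^T$. Thus $([\iota_0],\alpha)$ is triangular with invertible diagonal entries. By Lemma~\ref{lem:hnn}, $\iota_0\colon\cP\to\cU(\cG)$ is injective and is a $KK$-equivalence.

Let $\varphi(e_{11})=\lambda1$ and put $v=\lambda^{-1/2}w_{(0,1)}\iota_0(1)\in\cU(\cG)^I$. Then
\[
v^*v=\lambda^{-1}\iota_0(1)\tilde\varphi(e_{11})\iota_0(1)=\lambda^{-1}\iota_0(\varphi(e_{11}))=\iota_0(1).
\]
So $x\mapsto v\iota_0(x)v^*$ is an injective $*$-homomorphism into $\cH(\cG)$. As a map into $M_I(\cU(\cG))$, it is conjugate by a partial isometry to $\iota_0$ placed in a corner. Since $\cH(\cG)$ is full and hereditary, this map is a $KK$-equivalence $\cP\to\cH(\cG)=\FO(\cG)$.

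In the second case $\tilde\cP=\bC$, so $\phi=\phi^0$ and $r$ is injective.
\end{proof}

\subsection{A one-parameter family of presentations}

To reach all separable C*-algebras along one path, we need a family of presentations that varies only in a single coefficient.

\begin{proposition}\label{prop:family}
There is a finite presentation $\cR_\theta$, with coefficients depending continuously on $\theta\in[0,1]$, such that every separable C*-algebra $D$ admits, for some $\theta$, an injective $*$-homomorphism $D\to C^*(\cR_\theta)$ which is a $KK$-equivalence.
\end{proposition}

\begin{proof}
\emph{Step 1: the presentation.} Consider seven instructions $\sigma\in\{0,\dots,6\}$, each acting on a pair $(X,c)$ by $(X,c)\mapsto(F_\sigma,C_\sigma)$. Here
\[
(F_0,C_0)=(0,1),\qquad (F_1,C_1)=\tfrac14(X+c,\,c),\qquad (F_\sigma,C_\sigma)=\tfrac14(g_\sigma X,\,c)\quad(2\le\sigma\le6),
\]
with $(g_2,\dots,g_6)=(\sqrt{-1},u_1,u_1^*,u_2,u_2^*)$. Let $\cB_\theta$ be the universal unital C*-algebra generated by an isometry $v$, unitaries $u_1,u_2$, projections $b_0,\dots,b_6$ with sum $1$, positive contractions $y$ and $c$, and a contraction $X$. Writing $e=1-vv^*$, the relations are
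\begin{gather*}
u_iv=vu_i,\qquad yb_\sigma=b_\sigma y,\qquad b_0Xb_0\ge0,\\
ye=\theta e,\qquad ce=e,\qquad Xe=X^*e=0,\\
yv=v\sum_\sigma(14y-2\sigma)b_\sigma,\quad cv=v\sum_\sigma C_\sigma b_\sigma,\quad Xv=v\sum_\sigma F_\sigma b_\sigma,\quad X^*v=v\sum_\sigma F_\sigma^*b_\sigma.
\end{gather*}

\emph{Step 2: the choice of $\theta$.} Let $D_1$ be $D\otimes\cK$ with a unit adjoined. Separable stable C*-algebras are singly generated \cite{OZ76}, so $D_1$ is generated by two unitaries $U_1,U_2$. Let $R$ be the group ring over $\bZ[\sqrt{-1}]$ of the free group on $u_1,u_2$, and put $R_+=\{a\in R:a(U)\ge0\}$.

Then $D_1$ is universal for two unitaries subject to $a\ge0$ for all $a\in R_+$. Indeed, suppose that $U_1',U_2'$ satisfy these relations. If $a\in R$ and $\lambda\ge\|a(U)\|$ is rational, then a positive multiple of $\lambda^2-a^*a$ lies in $R_+$. So $\|a(U')\|\le\|a(U)\|$ for all $a\in R$, and by scaling and density $U_i\mapsto U_i'$ extends to $D_1$.

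Every $a\in R$ is a sum of products $w$ of the $g_\sigma$. Since $a+w=w(w^{-1}a+1)$, some string of $m$ nonzero instructions takes $(0,1)$ to $4^{-m}(a,1)$. Enumerate $R_+$, and concatenate such strings for all its elements, each followed by the instruction $0$. This gives a sequence $(\kappa_n)_{n\geq0}$. Let $(X_n,c_n)$ be the result of applying $\kappa_0,\dots,\kappa_{n-1}$ to $(0,1)$. Up to positive scalars, the $X_n$ with $\kappa_n=0$ are exactly the elements of $R_+$. Put
\[
\theta_n=\sum_{m\ge0}2\kappa_{n+m}14^{-m-1}\in[0,1),\qquad\theta=\theta_0.
\]
Note that $\theta_{n+1}=14\theta_n-2\kappa_n$.

\emph{Step 3: the ideal $\cI$ generated by $e$.} Put $v_n=v^ne$, so that $v_m^*v_n=\delta_{m=n}e$. The $u_i$ commute with $v$ and $v^*$, hence with every $v_n$. We claim that
\begin{equation}\label{eq:run}
yv_n=\theta_nv_n,\quad b_\sigma v_n=\delta_{\sigma=\kappa_n}v_n,\quad cv_n=c_nv_n,\quad Xv_n=v_nX_n(u),\quad X^*v_n=v_nX_n(u)^*.
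\end{equation}
The first identity holds for $n=0$. If it holds for $n$, then
\[
y\,(vb_\sigma v_n)=(14\theta_n-2\sigma)\,vb_\sigma v_n=\big(\theta_{n+1}+2(\kappa_n-\sigma)\big)\,vb_\sigma v_n.
\]
For $\sigma\ne\kappa_n$ this scalar lies outside $[0,1]$, which forces $b_\sigma v_n=0$. This proves the second identity for $n$ and the first for $n+1$. The other three identities now follow by induction from the relations.

By \eqref{eq:run}, the closed span of the sets $v_nC^*(u_1,u_2)$ is invariant under left multiplication by all generators and their adjoints. Hence $e\cB_\theta e=eC^*(u_1,u_2)$, and $\cI\cong e\cB_\theta e\otimes\cK$ with matrix units $v_mv_n^*$. When $\kappa_n=0$, we have $eX_n(u)=v_n^*b_0Xb_0v_n\ge0$. So by Step 2, $U_i\mapsto eu_i$ defines a surjection $D_1\to e\cB_\theta e$.

We now construct a model of the relations. Let $\cT\subset B(\ell^2\bN)$ be generated by the shift and the diagonal projections onto the sets $\{n:\kappa_n=\sigma\}$. It contains $\cK$. The algebra $\cT/\cK$ is a quotient of $C(\{0,\dots,6\}^\bZ)\rtimes\bZ$, so it is nuclear. Send $v$ and $b_\sigma$ to the generators of $\cT$, and put
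\[
u_i\mapsto U_i\otimes1,\qquad y\mapsto\diag(\theta_n),\qquad c\mapsto\diag(c_n),\qquad X\mapsto\diag(X_n(U)).
\]
These operators satisfy the relations, and we check that they lie in $D_1\otimes\cT$. Each instruction preserves the unit ball for the norm $\max(\|X\|,|c|)$ and contracts distances by a factor $\frac12$. So for $n\geq m$, the pair $(X_n(U),c_n)$ is determined up to $2^{1-m}$ by $\kappa_{n-m},\dots,\kappa_{n-1}$. Likewise $\theta_n$ is determined up to $14^{-m}$ by $\kappa_n,\dots,\kappa_{n+m-1}$. As $\cT$ contains the diagonal projection onto the set of positions at which any given word occurs, the claim follows.

We thus have $\chi\colon\cB_\theta\to D_1\otimes\cT$ with $\chi(eu_i)=U_i\otimes e_{00}$. Therefore $e\cB_\theta e\cong D_1$, and $\chi$ maps $\cI$ isomorphically onto $D_1\otimes\cK$. Consequently the extension $0\to\cI\to\cB_\theta\to\cB_\theta/\cI\to0$ is a pullback of
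\[
0\to D_1\otimes\cK\to D_1\otimes\cT\to D_1\otimes(\cT/\cK)\to0.
\]
By the Choi--Effros lifting theorem applied to $\cT/\cK$, both extensions are semisplit.

\emph{Step 4: removing the quotient.} Let
\[
\mathcal M=C_0((0,1],\cB_\theta)/C_0((0,1),\cI)
\]
be the mapping cone of $\cB_\theta\to\cB_\theta/\cI$. Because the extension is semisplit, the canonical inclusion $\cI\to\mathcal M$ is a $KK$-equivalence \cite{CS86}.

The unitization $\mathcal M^+$ has a finite presentation. Write $\cB_\theta=C^*(\cR)$ with positive contractions $x_i$ as generators. Let $\ell\geq1$ bound the degrees of the members of $\cR$ and of the polynomial $e(x)$. Take a central generator $t$ and generators $x_i'$, with relations
\[
0\le x_i'\le t\le1,\qquad t^\ell q(x'/t)\ge0\quad(q\in\cR).
\]
These relations are polynomial. The algebra they present maps onto $C_0((0,1],\cB_\theta)^+$ by $x_i'\mapsto tx_i$. In an irreducible representation $t$ is a scalar, so every irreducible representation factors through this map, which is therefore an isomorphism. Put $e'=t^\ell e(x'/t)$. The further relation $(1-t)e'=0$ divides out exactly $C_0((0,1),\cI)$. So it gives a presentation of $\mathcal M^+$, in which $e'$ is the image of $e\in\cI$.

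The composite $j\colon D\to D_1\cong e\cB_\theta e\subset\cI\subset\mathcal M^+$ is injective. By the above, $([j],[e'],[1])\in KK(D\oplus\bC^2,\mathcal M^+)$ is invertible. Finally, adjoin two $1\times2$ matrices implementing $e'\sim e'\oplus e'$ and $1\sim1\oplus1$, and let $\cR_\theta$ be the resulting presentation. It depends on $D$ only through the coefficient $\theta$. Lemma~\ref{lem:hnn}, with $\alpha=(-[e'],-[1])$, shows that $D\to C^*(\cR_\theta)$ is injective and is a $KK$-equivalence.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
There are a finite-dimensional C*-algebra $B$, with tracial $\delta$-form $\psi$, and a continuous path $(A_\theta)_{\theta\in[0,1]}$ of completely positive quantum adjacency matrices such that $\cG_\theta=(B,\psi,A_\theta)$ has the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Every $\cG_\theta$ is connected, undirected and reflexive, and $\cO_{E_{\cG_\theta}}\cong\cO_2$.
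\item For every separable C*-algebra $D$ there are $\theta\in[0,1]$ and an injective $*$-homomorphism $D\to\FO(\cG_\theta)$ which is a $KK$-equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:linearize} to the presentations $\cR_\theta$ of Proposition~\ref{prop:family}. We obtain pointed pairs $(n,\bh_\theta)$ depending continuously on $\theta$. By compactness one value of $N$ serves for all $\theta$. So the quantum graphs $\cG_\theta=\cG(\bh_\theta)$ live on the same $(B,\psi)$, and $A_\theta$ is continuous by \eqref{eq:kraus}. Part (1) follows from the construction and Proposition~\ref{prop:graph}. For (2), compose
\[
D\longrightarrow C^*(\cR_\theta)\longrightarrow M_2(C^*(\cR_\theta))\cong\cP(n,\bh_\theta)\longrightarrow\FO(\cG_\theta).
\]
The first map comes from Proposition~\ref{prop:family}, the second is a corner embedding, and the last comes from Theorem~\ref{thm:realization}. Each is injective and is a $KK$-equivalence.
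\end{proof}

\begin{corollary}
Every pair of countable abelian groups occurs as $\big(K_0(\FO(\cG_\theta)),K_1(\FO(\cG_\theta))\big)$ for some $\theta$. For some $\theta$, the algebra $\FO(\cG_\theta)$ is not $KK$-equivalent to any nuclear C*-algebra, and in particular does not satisfy the UCT.
\end{corollary}

\begin{proof}
Every such pair is the $K$-theory of a separable C*-algebra \cite[Section 23.10]{Bla98}. Separable C*-algebras that are not $KK$-equivalent to nuclear ones exist by \cite{Ska88}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Classical, trivial, complete and dephasing quantum graphs}

All four families are centrally regular, so Theorems~\ref{thm:regular} and \ref{thm:dichotomy} apply.

For a $\{0,1\}$-matrix $A$ without zero rows, $\cN(\cG)=M_I$ exactly when any two distinct columns have a $1$ in a common row. In that case the free Cuntz--Krieger algebra equals $\cO_A$. In every other case it is not exact.

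For the trivial quantum graph $(B,\psi,\id)$, the space $\cN(\cG)$ is the center of $B$. So $\FO(\cG)$ is $KK$-equivalent to $C(\bT)^{\oplus d}$, and it is not exact unless $B=\bC$.

For the complete quantum graph, $\cS=M_I$. Hence $\FO(\cG)\cong\cO_{E_\cG}$, which is $\cO_{\dim B}$ by \cite[Section 4.1]{BHINW23}. The hypothesis $\delta^2\in\bN$ of \cite[Theorem 4.5]{BEVW22} is therefore unnecessary.

For the dephasing quantum graph on $(M_n,\tr)$, $n\geq2$, both $\cS$ and $\cN(\cG)$ are the diagonal matrices. Ismert \cite{Ism26} proved that $\cO_{E_\cG}\cong\cO_n$. The algebra $\FO(\cG)$ is $KK$-equivalent to $\cO_n$, but is neither unital, exact nor simple.

\subsection{A rank-one quantum graph}

Regularity cannot be dropped from Theorem~\ref{thm:regular} even on $(M_2,\tr)$. Take the single edge $V=\sqrt2\,e_{22}$, so that $A(x)=2e_{22}xe_{22}$. Then $\cO_{E_\cG}\cong M_2\otimes C(\bT)$ by Proposition~\ref{prop:quotient}.

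A ucp map $\phi$ is admissible when $z=2\phi(e_{22})$ is a projection. The ucp map $y\mapsto\tr(y)z+y_{11}(1-z)$ gives the same projection $z$. Convex combinations then show that $\bC z\oplus\bC(1-z)\cong\bC^2$ is a deformation retract of $\cC(\cG)$. Here $\alpha=[1-z]$, so by Lemma~\ref{lem:hnn} the algebra $\FO(\cG)$ is $KK$-equivalent to $\bC$. In particular $K_1(\FO(\cG))=0$, whereas $K_1(\cO_{E_\cG})=\bZ$.

\subsection{Quantum graphs arising from linear systems}

A finite linear system over $\bZ/2$ has a \emph{solution group} $\Gamma$. It is generated by one involution for each variable and a central involution $J$. The variables in each equation commute, and their product is $1$ or $J$ according to the right-hand side. Slofstra \cite[Corollary 3.3]{Slo20} proved that it is undecidable whether $J=1$ in $\Gamma$.

\begin{theorem}\label{thm:undecidable}
Consider connected, undirected, reflexive tracial quantum graphs $\cG$ whose adjacency matrices have algebraic entries. None of the following properties of $\cG$ is algorithmically decidable: $\FO(\cG)$ is simple; $\FO(\cG)$ is nuclear; $\FO(\cG)$ is exact; $K_0(\FO(\cG))=0$; $\FO(\cG)\cong\cO_2$; $\pi_\cG$ is injective; $\pi_\cG$ is a $KK$-equivalence.
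\end{theorem}

\begin{proof}
Take a linear system, discarding any variable that occurs in no equation, and let $\cA_0=C^*(\Gamma)/\langle1+J\rangle$. Passing to joint spectral projections gives the following presentation of $\cA_0$ (compare \cite{Fri20}). For each equation $l$ there is a partition of unity by projections $g_{l,\xi}$, indexed by the solutions $\xi$ of that equation. For each variable $i$, the element $\sum_\xi(-1)^{\xi_i}g_{l,\xi}$ is required to be the same for all equations $l$ containing $i$.

Add three further partitions of unity, with one, three and three parts, subject to no other relations. The resulting algebra is the unital free product $\cA=\cA_0*C^*(\bZ/3*\bZ/3)$. Let $L$ be the number of partitions. List all the projections as $g_1,\dots,g_n$, with the one-part partition first, and put $\varphi(e_{xy})=\delta_{x=y}\,g_x/L$. This identifies $\cA$ with $\cP(n,\bh)$, where $\bh$ consists of the matrices $Le_{xx}$ and of matrices expressing the linear conditions, including $\varphi(e_{xy})=0$ for $x\neq y$. This pair is pointed, and $1_n$ and the $h_j$ span $M_n$. All choices can be made so that $\cG=\cG(\bh)$ has algebraic entries computable from the system.

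If $J=1$, then $\cA=0$. By Theorem~\ref{thm:realization} and Proposition~\ref{prop:graph}, $\pi_\cG$ is an isomorphism onto $\cO_2$, so all the listed properties hold.

If $J\ne1$, the canonical trace of $C^*(\Gamma)$, cut down by $(1-J)/2$ and normalized, is a tracial state on $\cA_0$. Since $\cA_0$ is a quotient of $\cA$, it follows that $K_0(\cA)\ne0$. Moreover, $\cA$ contains $C^*(\bZ/3*\bZ/3)$, and hence $C^*(F_2)$. By Theorem~\ref{thm:realization}, $\FO(\cG)$ is not exact and has nonzero $K_0$. It has $\cO_2$ as a proper quotient, so all the listed properties fail. A decision procedure for any of them would thus decide whether $J=1$.
\end{proof}

\end{document}
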